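\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{bm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bx}{\bm{x}}
\newcommand{\m}{\bm{m}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}}
\newcommand{\be}{\bm{e}}
\newcommand{\F}{\bm{F}}
\newcommand{\G}{\bm{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Non-uniqueness with optimal Sobolev regularity]{Non-uniqueness of admissible weak solutions with optimal Sobolev regularity for the two-dimensional compressible Euler system}
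\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of non-unique solutions to the Riemann problem for the two-dimensional barotropic Euler system. For every convex increasing $C^2$ pressure law and all Riemann data whose self-similar solution is discontinuous and free of vacuum, we construct infinitely many admissible weak solutions that belong to $C_tW^{s,q}_{\mathrm{loc}}$ whenever $sq<1$. This is the Sobolev regularity of the initial jump itself, and it cannot be improved. In the mixing zone the solutions are locally constant away from a closed set of codimension one. For a single contact discontinuity, convexity of the pressure is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The entropy inequality does not single out a weak solution of the compressible Euler system in two or more space dimensions. The solutions responsible for this failure are usually far rougher than the shocks and vortex sheets with which they compete. This paper asks whether that roughness is essential. We consider the initial-value problem
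\begin{equation}\label{eq:Euler}
\begin{aligned}
 \partial_t\rho+\Div\m&=0 &&\text{in }(0,\infty)\times\R^2,\\
 \partial_t\m+\Div\frac{\m\otimes\m}{\rho}+\nabla p(\rho)&=\bm0 &&\text{in }(0,\infty)\times\R^2,\\
 (\rho,\m)(0,\cdot)&=(\rho_{\rm init},\m_{\rm init}) &&\text{in }\R^2
\end{aligned}
\end{equation}
for the density $\rho>0$ and the momentum $\m\in\R^2$. The space variable is $\bx=(x_1,x_2)$, and the pressure law satisfies
\begin{equation}\label{eq:p}
 p\in C^2(\R^+;\R^+),\qquad p'>0 .
\end{equation}
With the pressure potential $P(\rho)=\rho\int_1^\rho r^{-2}p(r)\dd r$, the momentum flux, the energy and the energy flux are
\[
 \mathsf S(\rho,\m)=\frac{\m\otimes\m}{\rho}+p(\rho)\I,\quad
 \mathsf E(\rho,\m)=\frac{|\m|^2}{2\rho}+P(\rho),\quad
 \mathsf F(\rho,\m)=(\mathsf E+p)\frac{\m}{\rho}.
\]

\begin{dfn}[Admissible weak solutions]
A bounded pair $(\rho,\m)$ with $\operatorname{ess\,inf}\rho>0$ is an \emph{admissible weak solution} if it solves \eqref{eq:Euler} in the sense of distributions and
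\[
 \int_0^\infty\!\!\int_{\R^2}\bigl(\mathsf E(\rho,\m)\partial_t\psi+\mathsf F(\rho,\m)\cdot\nabla\psi\bigr)\dd\bx\dd t
 +\int_{\R^2}\mathsf E(\rho_{\rm init},\m_{\rm init})\psi(0,\cdot)\dd\bx\ge0
\]
for every non-negative $\psi\in C_c^\infty([0,\infty)\times\R^2)$.
\end{dfn}

Our main concern is with Riemann data,
\begin{equation}\label{eq:Riemann}
 (\rho_{\rm init},\m_{\rm init})(\bx)=(\rho_\pm,\m_\pm)\quad\text{for }\pm x_2>0,
\end{equation}
where $\rho_\pm>0$ and $\m_\pm\in\R^2$. The classical \emph{self-similar solution} of this problem depends only on $x_2/t$ and is made of shocks, rarefaction waves and a contact discontinuity, see~\cite[Chapter~9]{Dafermos}. For convex $p$ it is unique when only rarefaction waves are present \cite{ChenChen,FeireislKreml}.

Discontinuities change the picture. Building on the convex integration method of De~Lellis and Sz\'ekelyhidi \cite{DS09,DS10}, Chiodaroli--De~Lellis--Kreml \cite{CDK} found Riemann data with infinitely many admissible weak solutions. For polytropic pressure laws, this was later shown whenever the self-similar solution contains a shock \cite{BCK,CK14,CK18,KM}. The case of a single contact discontinuity was settled by Krupa--Sz\'ekelyhidi \cite{KS} for a specially constructed pressure law, and by Horimoto \cite{Horimoto} for all increasing pressure laws.

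These works give solutions in $L^\infty$, with no further spatial regularity. As pointed out in \cite{KS}, this casts doubt on their physical meaning. It also leaves room for a simple selection principle: one could require a solution to retain some of the regularity of its data. A jump belongs to $W^{s,q}_{\rm loc}$ exactly when $sq<1$, so there is a whole scale of spaces in which uniqueness might be restored.

More regular convex integration solutions are known in other settings. Giri--Kwon \cite{GiriKwon} obtained non-unique entropy solutions with H\"older exponent below $1/7$ in three dimensions, for initial data produced by the construction. Mao--Qu \cite{MaoQu} reached every H\"older exponent below $1/3$, without the entropy inequality. For the three-dimensional incompressible system, the intermittent schemes of \cite{NovackVicol,GKN} approach the regularity $B^{1/3}_{3,\infty}$ of a jump, with $L^q$ bounds for finite $q$. None of these results concerns the Riemann problem. In elasticity, R\"uland--Zillinger--Zwicknagl \cite{RZZ} proved $W^{s,q}$ regularity of convex integration solutions for $sq$ below a certain threshold in $(0,1)$.

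We show that non-uniqueness persists on the entire scale.

\begin{thm}\label{thm:main}
Assume \eqref{eq:p}, and suppose that one of the following holds.
\begin{enumerate}
 \item[(a)] The pressure $p$ is convex, and the self-similar solution for \eqref{eq:Riemann} contains a shock or a contact discontinuity, and no vacuum.
 \item[(b)] The data form a single contact discontinuity, that is, $\rho_+=\rho_-$, $[\m_+]_2=[\m_-]_2$ and $[\m_+]_1\ne[\m_-]_1$.
\end{enumerate}
Then \eqref{eq:Euler} with \eqref{eq:Riemann} has infinitely many admissible weak solutions, each of which has the following properties.
\begin{enumerate}
 \item[(i)] For all $1\le q<\infty$ and $0<s<1/q$,
 \[
  (\rho,\m)\in C\bigl([0,\infty);W^{s,q}_{\rm loc}(\R^2)\bigr).
 \]
 \item[(ii)] Outside a wedge $\Gamma=\{\mu t<x_2<\mu't\}$, the solution is a piecewise Lipschitz function of $x_2/t$. Inside $\Gamma$ it is locally constant away from a closed set $\Sigma\subset\overline\Gamma$ such that, for all $s\in(0,1)$ and $\ell>0$,
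 \begin{equation}\label{eq:Mink}
  \sup_{|t|\le\ell}\bigl|\{\bx:|\bx|\le\ell,\ \dist((t,\bx),\Sigma)<\varepsilon\}\bigr|\le C_{s,\ell}\,\varepsilon^s\qquad(\varepsilon>0).
 \end{equation}
\end{enumerate}
\end{thm}

By \eqref{eq:Mink}, the set $\Sigma$ has Hausdorff dimension at most two, and each of its time slices has dimension at most one. These are the dimensions of a classical shock front. The same phenomenon arises from continuous data.

\begin{cor}\label{cor:Lip}
Let $p$ be convex and satisfy \eqref{eq:p}. There are Lipschitz initial data for which \eqref{eq:Euler} has infinitely many admissible weak solutions with the regularity stated in Theorem~\ref{thm:main}\,{\rm(i)}.
\end{cor}

\begin{rem}
The range in (i) is optimal, because the data \eqref{eq:Riemann} are not in $W^{s,q}_{\rm loc}$ for $sq\ge1$. Thus every Sobolev class that contains the self-similar solution contains infinitely many other admissible weak solutions. For convex $p$, the only vacuum-free Riemann data left out of (a) are those with a continuous self-similar solution, where uniqueness holds. Adding inactive variables extends the results to every dimension $d\ge2$. We do not reach $BV$, and the theorem makes no assertion about uniqueness in that class.
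\end{rem}

As in \cite{CDK,Markfelder,Horimoto}, the proof starts from a fan subsolution. What is new is the passage from the subsolution to solutions. Each step of our iteration produces an \emph{exact}, piecewise constant flow on all of a space-time cell except a thin transition layer. The layer carries an arbitrarily small share of a weight that controls the $W^{s,1}$ norm, and only the layer is modified afterwards. The main difficulty is to keep the layer uniformly strict although it touches the exact flow. We achieve this by surrounding the exact regions with thin walls of lower density.

Section~\ref{sec:prelim} introduces subsolutions and states the main technical result, Proposition~\ref{prop:wedge}. Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main}, and the proposition is proved in Section~\ref{sec:wedge}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
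We use the fan subsolutions of \cite{CDK}, with the energy flux treated as an unknown as in \cite{Markfelder}. We also allow classical waves outside the fan.

\begin{dfn}[Admissible fan subsolution]\label{def:fan}
An \emph{admissible fan subsolution} for \eqref{eq:Riemann} is a piecewise Lipschitz function $(\rho,\m,S,\F)$ of $x_2/t$, with finitely many pieces, with values in $\R^+\times\R^2\times\mathrm{Sym}(2)\times\R^2$ and $\inf\rho>0$, such that the following hold.
\begin{enumerate}
 \item[(i)] $(\rho,\m)=(\rho_\pm,\m_\pm)$ when $\pm x_2/t$ is large.
 \item[(ii)] There are $\mu_0<\dots<\mu_n$, $n\ge1$, such that on each wedge $\Gamma_i=\{\mu_{i-1}t<x_2<\mu_it\}$ the tuple is constant and $S-\mathsf S(\rho,\m)$ is positive definite. Outside these wedges, $S=\mathsf S(\rho,\m)$ and $\F=\mathsf F(\rho,\m)$.
 \item[(iii)] With $E=\frac12\tr S+P(\rho)-p(\rho)$, one has in $\mathcal D'((0,\infty)\times\R^2)$
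 \[
  \partial_t\rho+\Div\m=0,\qquad\partial_t\m+\Div S=\bm0,\qquad\partial_tE+\Div\F\le0 .
 \]
\end{enumerate}
\end{dfn}

\begin{dfn}[Regular densities]
A density $\rho_*>0$ is \emph{regular} if $(P-p)''$ is either non-zero at $\rho_*$ or identically zero near $\rho_*$. A fan subsolution is \emph{regular} if its densities on the wedges $\Gamma_i$ are regular.
\end{dfn}

Since $(P-p)''$ is continuous, the regular densities form an open and dense subset of $\R^+$. For a polytropic law all densities are regular.

\subsection{Sufficient condition for non-uniqueness}
The following statement is the core of the paper.

\begin{prop}[Filling a wedge]\label{prop:wedge}
Assume \eqref{eq:p}. Let $\Gamma=\{\mu t<x_2<\mu't\}$ with $\mu<\mu'$. Let $(\rho_*,\m_*,S_*,\F_*)$ be constants such that $\rho_*$ is regular and $S_*-\mathsf S(\rho_*,\m_*)$ is positive definite, and set $E_*=\frac12\tr S_*+P(\rho_*)-p(\rho_*)$. Then there are infinitely many bounded pairs $(\rho,\m)$ on $\Gamma$, with $\inf\rho>0$, that have the following properties.
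\begin{enumerate}
 \item[(i)] The tuple $(\rho-\rho_*,\m-\m_*,\mathsf S-S_*,\mathsf E-E_*,\mathsf F-\F_*)$, extended by zero outside $\Gamma$, is a solution $(\rho,\m,S,E,\F)$ in $\mathcal D'(\R^3)$ of
 \begin{equation}\label{eq:lin}
  \partial_t\rho+\Div\m=0,\qquad\partial_t\m+\Div S=\bm0,\qquad\partial_tE+\Div\F=0 .
 \end{equation}
 \item[(ii)] The pair $(\rho,\m)$ is locally constant on $\Gamma\setminus\Sigma$, where $\Sigma$ is a closed set with $\partial\Gamma\subset\Sigma\subset\overline\Gamma$ that satisfies \eqref{eq:Mink}.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:reduction}
If the data \eqref{eq:Riemann} have a regular admissible fan subsolution, then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
On each $\Gamma_i$, replace the subsolution by a pair from Proposition~\ref{prop:wedge}, and call the result $U=(\rho,\m)$. The subsolution and its energy attain their initial values in $L^1_{\rm loc}$. Hence Definition~\ref{def:fan}\,(iii) and \eqref{eq:lin} show that $U$ is an admissible weak solution. Property (ii) of the theorem holds, with $\Sigma$ the union of the singular sets of the wedges.

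Let $Y\in\R^3$ with $|Y|\le1$, and let $X=(t,\bx)$ and $X+Y$ have non-negative times. If $\dist(X,\Sigma)>|Y|$, then either $U(X+Y)=U(X)$, or both points lie where $U$ agrees with the subsolution. Translations act on the subsolution in a Lipschitz way in $L^1_{\rm loc}(\R^2)$. Since $U$ is bounded, \eqref{eq:Mink} gives
\[
 \int_{|\bx|\le\ell}|U(X+Y)-U(X)|^q\dd\bx\le C|Y|^{\sigma}\qquad(0\le t\le\ell)
\]
for every $\sigma<1$. Locally, $U$ is therefore continuous in time with values in $L^q$ and bounded in time with values in $B^{\sigma/q}_{q,\infty}$. Interpolation gives continuity with values in $W^{s,q}$ for $s<\sigma/q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:reduction}, we only need a regular admissible fan subsolution. We begin with case (a), and write $v=m_2/\rho$ for the normal velocity.

Recall from \cite[Chapter~9]{Dafermos} that a state $(\rho,v)$ is joined to $(\rho_\pm,v_\pm)$ by a shock or rarefaction wave of the corresponding acoustic family if $v=V_\pm(\rho)$, where
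\[
 V_\pm(\rho)=v_\pm\pm
 \begin{dcases}
  \int_{\rho_\pm}^\rho\frac{\sqrt{p'(r)}}{r}\dd r&\text{if }\rho\le\rho_\pm,\\
  \sqrt{\bigl(p(\rho)-p(\rho_\pm)\bigr)\bigl(\rho_\pm^{-1}-\rho^{-1}\bigr)}&\text{if }\rho\ge\rho_\pm .
 \end{dcases}
\]
The middle state of the self-similar solution is determined by $v_M=V_-(\rho_M)=V_+(\rho_M)$. The tangential velocity can jump only on the plane $x_2=v_Mt$.

We shall insert one wedge $\{\mu_0t<x_2<\mu_1t\}$, carrying constants $(\rho_*,\m,S,\F)$, between two constant states labelled $0$ (below) and $1$ (above). The total energy production on its two sides is
\begin{equation}\label{eq:production}
 \mathcal P=([\mathsf F^1]_2-\mu_1\mathsf E^1)-([\mathsf F^0]_2-\mu_0\mathsf E^0)+(\mu_1-\mu_0)E .
\end{equation}
We can always choose $\F$ so that the production vanishes on one side. The energy inequality then reduces to $\mathcal P\le0$. The idea of first moving the middle state along a wave curve is due to Klingenberg--Markfelder \cite{KM}.

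\begin{lem}[Shocks]\label{lem:shock}
In case {\rm(a)}, if the self-similar solution contains a shock, then a regular admissible fan subsolution exists.
\end{lem}

\begin{proof}
By a reflection and a Galilean transformation, we may assume that the shock joins $(\rho_-,v_-)$ to $(\rho_M,v_M)$, that it is at rest, and that $[\m_-]_1=0$. Then $\rho_-<\rho_M$ and $v_->v_M>0$. Fix a regular $\rho_*\in(\rho_-,\rho_M)$.

Let state $0$ be $(\rho_-,\m_-)$. Let state $1$ have density $\rho^1=\rho_M+\varepsilon$ and velocity $(0,v^1)$, where $v^1=V_+(\rho^1)>v_M$. It is joined to $(\rho_+,\m_+)$ by classical waves of speed at least $v^1$. Denote the jumps from state $0$ to state $1$ by $\Delta$. Then
\[
 J:=\Delta\rho\,\Delta\mathsf S_{22}-(\Delta m_2)^2=\rho_-\rho^1\Bigl(\Delta p\,\bigl(\rho_-^{-1}-(\rho^1)^{-1}\bigr)-(v_--v^1)^2\Bigr).
\]
The bracket vanishes at $\varepsilon=0$ and is strictly increasing for small $\varepsilon$. Hence $J>0$, and $J\to0$ as $\varepsilon\to0$.

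Put $A=\rho_*-\rho_-$ and $B=\rho^1-\rho_*$, and define
\[
 \mu_0=\frac{\Delta m_2-\sqrt{JB/A}}{\Delta\rho},\qquad\mu_1=\frac{\Delta m_2+\sqrt{JA/B}}{\Delta\rho}.
\]
Then $A\mu_0+B\mu_1=\Delta m_2$ and $A\mu_0^2+B\mu_1^2=\Delta\mathsf S_{22}$. With $j=\rho_-v_-$, the Rankine--Hugoniot conditions for mass and momentum therefore hold for
\[
 \m=(0,\,j+A\mu_0),\qquad S=\operatorname{diag}\bigl(p(\rho_*)+1,\ j^2/\rho_-+p(\rho_-)+A\mu_0^2\bigr).
\]
As $\varepsilon\to0$, both speeds tend to zero, so $\mu_1<v^1$ for small $\varepsilon$. The function $j^2/\rho+p(\rho)$ is strictly convex and takes equal values at $\rho_-$ and $\rho_M$. Thus $S-\mathsf S(\rho_*,\m)$ has a positive definite limit. Finally, $\mathcal P$ tends to the energy production of the original shock. This is strictly negative, because $p$ is a strictly convex function of $1/\rho$.
\end{proof}

\begin{lem}[Contact discontinuities]\label{lem:contact}
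In case {\rm(a)}, if the self-similar solution contains no shock, then a regular admissible fan subsolution exists.
\end{lem}

\begin{proof}
We may assume that $v_M=0$ and that the tangential velocities are $\pm u_0$, with $u_0\ne0$. Since there is no shock, $V_\pm'(\rho_M)=\pm\sqrt{p'(\rho_M)}/\rho_M$. Let $\rho_*=\rho_M-\delta$ be regular, with $\delta>0$ small.

Take states $0$ and $1$ with densities $\rho^i>\rho_M$ and velocities $(-u_0,v^0)$ and $(u_0,v^1)$, where $v^0=V_-(\rho^0)<0$ and $v^1=V_+(\rho^1)>0$. If $m_2=0$ in the wedge, the Rankine--Hugoniot conditions for mass and momentum read
\begin{gather*}
 \mu_i=\frac{\rho^iv^i}{\rho^i-\rho_*},\qquad S_{22}=p(\rho^i)+\rho^iv^i(v^i-\mu_i)\qquad(i=0,1),\\
 S_{12}=\mu_0(m_1+\rho_*u_0)=\mu_1(m_1-\rho_*u_0).
\end{gather*}
For fixed $\delta$, the expression for $S_{22}$ equals $p(\rho^i)+O((\rho^i-\rho_M)^2)$. For small $\varepsilon>0$ we can thus choose $\rho^0$ and $\rho^1$ so that it equals $p(\rho_M)+\varepsilon$ for both $i$, with $\rho^i-\rho_M\sim\varepsilon/p'(\rho_M)$. The last line then determines $m_1$ and $S_{12}$. Set $S_{11}=p(\rho_*)+\delta$.

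As $\varepsilon\to0$, we have $\mu_0<0<\mu_1$, $\mu_i\to0$ and $\mu_0/\mu_1\to-1$. In particular the wedge does not meet the acoustic waves, and $m_1,S_{12}\to0$. Consequently
\[
 S-\mathsf S(\rho_*,\m)\to\operatorname{diag}\bigl(\delta,\,p(\rho_M)-p(\rho_*)\bigr)>0 .
\]
Since $v^i/\mu_i\to\delta/\rho_M$, formula \eqref{eq:production} gives
\[
 \lim_{\varepsilon\to0}\frac{\mathcal P}{\mu_1-\mu_0}=-\tfrac12\rho_Mu_0^2+O(\delta).
\]
It remains to choose first $\delta$ and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) follows from Lemmas~\ref{lem:shock} and~\ref{lem:contact} and Proposition~\ref{prop:reduction}.

In case (b), a Galilean transformation gives $\rho_\pm=\rho_0$ and $\m_\pm=(\pm\rho_0u_0,0)$. Let $b^2=p'(\rho_0)+1$. For every sufficiently small $\varepsilon>0$, and then every sufficiently small $a>0$, Horimoto \cite[Section~3]{Horimoto} constructs an admissible fan subsolution with speeds $-b,-a,a,b$. Its density is $\rho_0-\varepsilon$ in the central wedge and $\rho_0+a\varepsilon/(b-a)$ in the other two. It satisfies Definition~\ref{def:fan} with $S=\mathbb U+q\I$ in the notation of that paper. As regular densities are dense, we can choose $\varepsilon$ and then $a$ so that it is regular. Proposition~\ref{prop:reduction} applies again.
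\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lip}]
We argue as in \cite{CDK}. Let $(\rho,\m)$ be a non-constant centered rarefaction wave without vacuum. Then $(\rho,-\m)(1-t,\cdot)$ is a locally Lipschitz solution for $0\le t<1$. At $t=1$ it reaches Riemann data with $v_->v_+$. The self-similar solution for such data contains a shock and no vacuum, so we may continue with any of the solutions of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Proposition~\ref{prop:wedge}}\label{sec:wedge}

After a change of the units of density and time, we may assume that $\rho_*=1$ and $p'(1)=1$. Since this density is regular, near $\rho=1$ we can write
\begin{equation}\label{eq:h}
 P(\rho)-p(\rho)=\beta h(\rho)+\alpha\rho+\alpha_0,\qquad h\in C^2,\quad h''(1)=2,
\end{equation}
with constants $\beta,\alpha,\alpha_0$. Indeed, $h$ is a multiple of $P-p$ if $(P-p)''(1)\ne0$, and otherwise we take $\beta=0$ and $h=\rho^2$. We shall also use $P+p=\rho P'$ and $P''=p'/\rho$.

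\subsection{States and waves}
A \emph{state} is a tuple $z=(\rho,\m,S,H,\F)\in\R^9$ with $S$ symmetric. Its energy is the affine function
\[
 E(z)=\tfrac12\tr S+\beta H+\alpha\rho+\alpha_0 .
\]
With this choice, \eqref{eq:lin} is a linear system $\mathcal A(\partial)Z=0$ with constant coefficients for a field of states $Z(X)$, where $X=(t,\bx)$. For $\rho$ near $1$, we set $\bu=\m/\rho$ and define the \emph{defects} of $z$ by
\[
 \Theta=H-h(\rho),\qquad R=S-\mathsf S(\rho,\m),\qquad\G=\F-E\bu-(p(\rho)\I+R)\bu .
\]
A state is determined by $(\rho,\bu,\Theta,R,\G)$, and $E=\mathsf E(\rho,\m)+\frac12\tr R+\beta\Theta$. We call $z$ \emph{exact} if its defects vanish. In that case $S=\mathsf S$, $E=\mathsf E$ and $\F=\mathsf F$.

A vector $\bar z\in\R^9$ is a \emph{wave} with normal $\xi=(\tau,\bn)$, where $|\bn|=1$, if $\mathcal A(\xi)\bar z=0$. Explicitly,
\[
 \tau\bar\rho+\bn\cdot\bar\m=0,\quad\tau\bar\m+\bar S\bn=\bm0,\quad
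 \tau\bigl(\tfrac12\tr\bar S+\beta\bar H+\alpha\bar\rho\bigr)+\bn\cdot\bar\F=0 .
\]
We call $|\tau|$ the \emph{speed} of the wave, and also of any plane with normal $\xi$. The map $\mathcal A(\xi):\R^9\to\R^4$ is onto, as one sees by choosing $\bar\m$, $\bar S$ and $\bar\F$ in turn.

A \emph{wave segment} is a segment whose endpoints differ by a wave. A \emph{tree} is a finite binary tree of states in which each vertex that is not a leaf lies on a wave segment joining its two children. These are laminates of finite order, as in \cite{MullerSverak}.

The Galilean transformation with velocity $\bv$ acts affinely on states:
\[
 z\mapsto\bigl(\rho,\ \m+\rho\bv,\ S+\m\otimes\bv+\bv\otimes\m+\rho\bv\otimes\bv,\ H,\ \F+S\bv+\tfrac12|\bv|^2\m+E'\bv\bigr),
\]
where $E'=E+\m\cdot\bv+\frac12\rho|\bv|^2$. It preserves the defects, and it sends waves with normal $(\tau,\bn)$ to waves with normal $(\tau-\bv\cdot\bn,\bn)$. Algebraic computations may therefore be done in the \emph{rest frame} of a state, where $\bu=\bm0$.

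For an amplitude $a>0$, put
\[
 \D_a(z)=\bigl(a^{-4}\Theta,\ a^{-2}R,\ a^{-3}\G\bigr),\qquad\D^*=\bigl(\tfrac14,\ \I,\ \tfrac14\be_1\bigr).
\]
A state is \emph{$a$-standard} if $\D_a(z)=\D^*$.

In the rest frame of a given state with density $\bar\rho$, we introduce affine \emph{scaled coordinates} $(\pi,\bv,T,\eta,\bm f)$ by
\begin{equation}\label{eq:scaled}
\begin{gathered}
 \rho=\bar\rho+a^2\pi,\qquad\m=a\bv,\qquad S=p(\bar\rho)\I+a^2T,\\
 H=h(\bar\rho)+a^2h'(\bar\rho)\pi+a^4\eta,\qquad\F=aP'(\bar\rho)\bv+a^3\bm f .
\end{gathered}
\end{equation}
Let $o(1)$ denote quantities that tend to zero with $a+|\bar\rho-1|$. We have
\begin{equation}\label{eq:G}
 \G=\F-P'(\rho)\m-\bigl(\tfrac12\rho|\bu|^2+\tfrac12\tr R+\beta\Theta\bigr)\bu-R\bu .
\end{equation}
Taylor's formula thus gives $\D_a=(\hat\Theta,\hat R,\hat\G)+o(1)$, uniformly for bounded scaled coordinates, where
\begin{equation}\label{eq:limit}
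\begin{gathered}
 \hat\Theta=\eta-\pi^2,\qquad\hat R=T-\bv\otimes\bv-\pi\I,\\
 \hat\G=\bm f-\bigl(\pi+\tfrac12|\bv|^2+\tfrac12\tr\hat R\bigr)\bv-\hat R\bv .
\end{gathered}
\end{equation}
Conversely, bounds on $\pi$, $\bv$ and $\D_a$ imply bounds on all scaled coordinates.

\subsection{Splitting of states}

\begin{lem}[Shear splitting]\label{lem:shear}
Let $\bk$ be a unit eigenvector of the defect $R$ of a state $z$, and let $r>0$ and $g\in\R$. Then $z$ lies on a wave segment of speed at most $|\bu|$ whose endpoints have density $\rho$, defects $(\Theta,\,R-r\bk\otimes\bk,\,\G-g\bk)$, and velocities $\bu+\vartheta_\pm\bk$ with $|\vartheta_\pm|\le\sqrt{r/\rho}+2|g|/r$.
\end{lem}

\begin{proof}
Work in the rest frame. Let $\vartheta_-<0<\vartheta_+$ be the roots of $\vartheta^2-(2g/r)\vartheta-r/\rho$, and give them the probability weights with mean zero. Then the mean of $\rho\vartheta^2$ is $r$, and the mean of $\frac12\rho\vartheta^3$ is $g$. It follows that the two states in the statement average to $z$. They have the same values of $\m\cdot\bk^\perp$, $S\bk^\perp$ and $\F\cdot\bk^\perp$, the last because $\bk^\perp\cdot R\bk=0$. Hence their difference is a wave with normal $(0,\bk^\perp)$.
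\end{proof}

\begin{lem}[Splitting into standard states]\label{lem:standard}
For every $C_0$ there is $C_1$ with the following property. Suppose that
\begin{equation}\label{eq:strict}
 \Theta\ge\tfrac18a^4,\qquad R\ge\tfrac12a^2\I,\qquad|\D_a(z)|\le C_0,
\end{equation}
and that $a+|\rho-1|$ is sufficiently small. Then $z$ is the root of a tree of depth three, with speeds at most $|\bu|+2$, whose leaves are $\frac a2$-standard and have density and velocity within $C_1a$ of those of $z$.
\end{lem}

\begin{proof}
In the rest frame, let $c^2=p'(\rho)$ and
\[
 \bar z=\bigl(1,\ c\be_1,\ c^2\I,\ h'(\rho),\ cP'(\rho)\be_1\bigr).
\]
Since $c^2+\beta h'+\alpha=P'$ by \eqref{eq:h}, this is a wave with normal $(-c,\be_1)$. The first defect of $z+\lambda\bar z$ is
\[
 \Theta-\bigl(h(\rho+\lambda)-h(\rho)-h'(\rho)\lambda\bigr).
\]
It equals $\frac14(a/2)^4$ for some $\lambda_-<0<\lambda_+$ of size $O(a^2)$. At these two points, the defects $R$ and $\G$ differ from those of $z$ by $O(a^4)$, see \eqref{eq:G}. In particular $R-(a/2)^2\I\ge\frac18a^2\I$ there.

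Now apply Lemma~\ref{lem:shear} twice, once along each vector of an orthonormal eigenbasis of $R$, so as to reach $R=(a/2)^2\I$ and $\G=\frac14(a/2)^3\be_1$. In both applications $a^2/8\le r=O(a^2)$ and $g=O(a^3)$, so the velocities change by $O(a)$.
\end{proof}

\begin{lem}[Splitting into exact states]\label{lem:exact}
There are absolute constants $r_0\in(0,\frac1{32}]$ and $C$ with the following property. Let $|\D_a(z)-\D^*|\le2r_0$, and let $a+|\rho-1|$ be sufficiently small. Then, in the rest frame of $z$,
\begin{enumerate}
 \item[(i)] $z$ lies on a wave segment $[\zeta_-,\zeta_+]$ with normal $(0,\be_2)$;
 \item[(ii)] each $\zeta_\pm$ lies on a wave segment of speed at most $Ca$ with exact endpoints;
 \item[(iii)] the scaled coordinates of these four exact states are bounded by $C$ and satisfy $|\pi|\le\frac34$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bm c=(c_1,\dots,c_6)$ range over a small closed ball around $\bm c^*=(\frac12,1,0,1,0,0)$. Let $\vartheta_\pm$ be the values of the two-point distribution with mean $0$, variance $1$ and third moment $c_3$. They are close to $\pm1$. Set
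\begin{gather*}
 \tilde\rho_\pm=\rho+a^2c_1\vartheta_\pm,\qquad\tilde\m_\pm=ac_2\vartheta_\pm\be_1,\qquad r_\pm=a^2c_4+p(\rho)-p(\tilde\rho_\pm),\\
 \bk_\pm=(a^2c_5/r_\pm,\,1),\qquad g_\pm=a^3c_6-a^2c_5[\tilde\m_\pm]_1/\tilde\rho_\pm .
\end{gather*}
If the ball is small, then $|c_1\vartheta_\pm|\le\frac34$ and $r_\pm\ge a^2/8$. Let $\zeta_\pm$ be the state with density $\tilde\rho_\pm$, momentum $\tilde\m_\pm$ and defects $(0,\,r_\pm\bk_\pm\otimes\bk_\pm,\,g_\pm\bk_\pm)$. Both states satisfy
\[
 m_2=0,\qquad S_{12}=a^2c_5,\qquad S_{22}=p(\rho)+a^2c_4,\qquad F_2=a^3c_6 .
\]
Thus $\zeta_+-\zeta_-$ is a wave with normal $(0,\be_2)$. Lemma~\ref{lem:shear}, applied in the direction of $\bk_\pm$, splits $\zeta_\pm$ into exact states as required in (ii) and (iii).

The mean $z(\bm c)$ of $\zeta_\pm$ has density $\rho$ and zero momentum. By \eqref{eq:limit}, the continuous maps $\bm c\mapsto\D_a(z(\bm c))\in\R^6$ converge uniformly, as $a+|\rho-1|\to0$, to a smooth map $\Phi$ with components
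\begin{gather*}
 \hat\Theta=c_1^2,\qquad\hat R_{11}=c_2^2+O(c_5^2),\qquad\hat R_{22}=c_4,\qquad\hat R_{12}=c_5,\\
 \hat G_1=\tfrac12c_1c_2+\tfrac12c_2^3c_3+O(c_5^2+|c_5c_6|),\qquad\hat G_2=c_6 .
\end{gather*}
Hence $\Phi(\bm c^*)=\D^*$, and $D\Phi(\bm c^*)$ is invertible. By the stability of the Brouwer degree, the range of $\bm c\mapsto\D_a(z(\bm c))$ contains a fixed ball around $\D^*$ when $a+|\rho-1|$ is small. For $r_0$ small, we conclude that $z=z(\bm c)$ for some $\bm c$.
\end{proof}

\subsection{Piecewise constant oscillations}
Let $L\ge1$ be a bound for the speeds and sizes of the waves in use; it will be fixed in Section~\ref{sec:iteration}. From now on, constants $C$ and smallness conditions may depend on $p$ and $L$. Constants in estimates that involve an exponent $s\in(0,1)$ may also depend on $s$.

For $O\subset\R^3$, we denote by $N_r(O)$ its open $r$-neighborhood and by $O_t\subset\R^2$ its slice at time $t$. A compact set is \emph{$\omega$-polyhedral} if its intersection with any ball of radius $\omega$ lies in at most $C$ planes of speed at most $C$. For $\lambda\in[0,1]$, let $\varphi_\lambda$ be the $1$-periodic function equal to $1-\lambda$ on $(0,\lambda)$ and to $-\lambda$ on $(\lambda,1)$.

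A smooth cut-off would destroy piecewise constancy. We use instead a potential operator, as in \cite{Raita}, applied to polyhedral splines, as in \cite{deBoorHollig}.

\begin{lem}[Localization]\label{lem:local}
Let $\bar z$ be a wave with $|\bar z|\le L$ and with normal $\xi$ of speed at most $L$. Let
\[
 W(X)=\varphi_\lambda(\xi\cdot X/\omega+c)\,\bar z,\qquad\omega>0,\quad c\in\R .
\]
For every bounded $D\subset\R^3$ and every $M\ge C$, there are a solution $w$ of $\mathcal A(\partial)w=0$ and a function $\chi:\R^3\to[0,1]$ such that
\begin{enumerate}
 \item[(i)] $w=W$ and $\chi=1$ on $D$, while $w=0$ and $\chi=0$ outside $N_{M\omega}(D)$;
 \item[(ii)] $|w-\chi W|\le C/M$ almost everywhere, and $\int w=0$;
 \item[(iii)] $w$ takes finitely many values and is locally constant away from an $\omega$-polyhedral subset of $N_{M\omega}(D)$, called its singular set.
\end{enumerate}
\end{lem}

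\begin{proof}
We may assume that $\omega=1$ and $c=0$. For $\xi'\in\R^3$, let $\mathcal G=\mathcal A\mathcal A^T$ and
\[
 \mathcal B(\xi')=\frac{\bigl[\det\mathcal G\,\mathrm{Id}-\mathcal A^T(\operatorname{adj}\mathcal G)\mathcal A\bigr](\xi')\,\bar z}{\det\mathcal G(\xi)} .
\]
This is a homogeneous polynomial of degree $8$ with bounded coefficients. It satisfies $\mathcal A\mathcal B\equiv0$ and $\mathcal B(\xi)=\bar z$. Hence $\mathcal B(\partial)\psi$ solves the linear system for every distribution $\psi$, and $\mathcal B(\partial)[\Psi(\xi\cdot X)]=\Psi^{(8)}(\xi\cdot X)\bar z$.

Use the coordinates $y=(t,\bn^\perp\cdot\bx,\xi\cdot X)$, with coordinate vectors $\epsilon_1,\epsilon_2,\epsilon_3$. Suppose first that $\lambda\in[\frac14,\frac34]$. Put $\mathcal K=\{1,\dots,9\}\cup\{1+\lambda\}$ and $\gamma(r)=(r^3,r^2,r)$. For $I\subset\{1,2\}$ and $\emptyset\ne J\subset\mathcal K$, let $\psi_{I,J}$ be the law of
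\[
 \sum_{i\in I}\sigma_i\epsilon_i+\sum_{r\in J}\nu_r\gamma(r),
\]
where $(\sigma,\nu)$ is uniformly distributed on the product of the cube $[0,1]^I$ and the probability simplex over $J$. We call $|I|+|J|-1$ the dimension of $\psi_{I,J}$. Its edge vectors are the $\epsilon_i$, $i\in I$, and the differences $\gamma(r)-\gamma(r')$ with distinct $r,r'\in J$.

In dimension three the edge vectors span $\R^3$. Indeed, the relevant determinant is a Vandermonde determinant, multiplied by $\sum_{r\in J}r$ when $I=\{2\}$. So in this case $\psi_{I,J}$ is a multiple of the indicator function of a convex polytope. Each face of this polytope is parallel to an edge vector other than $\epsilon_2$. Such a vector has a non-zero time component, so the face has finite speed.

In dimension greater than three, the edge vectors still span $\R^3$. By the divergence theorem on the product of the cube and the simplex, every first derivative of $\psi_{I,J}$ is then a linear combination of translates of laws of dimension one less. The law $\psi=\psi_{\{1,2\},\mathcal K}$ has dimension $11$. Therefore $\mathcal B(\partial)\psi$ is a finite linear combination of indicator functions of polytopes as above. All bounds are uniform in $\lambda\in[\frac14,\frac34]$ by compactness.

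Since the integer translates of the unit square tile the plane,
\[
 \sum_{i\in\Z^2}\psi(y_1-i_1,y_2-i_2,y_3)=\Psi(y_3),\qquad
 \Psi(y_3)=9\sum_{r\in\mathcal K}\frac{(r-y_3)_+^8}{\prod_{r'\ne r}(r-r')} .
\]
Here $\Psi$ is the density of $\sum\nu_rr$, given by the Curry--Schoenberg formula \cite{CurrySchoenberg}. Thus $\Psi^{(8)}$ is a step function with zero integral and with a non-zero jump at each point of $\mathcal K$. Its periodization has mean zero, jumps on $\lambda+\Z$, and has no other jumps outside $\Z$. It is therefore a multiple of $\varphi_\lambda$, with a factor bounded away from zero. Dividing $\mathcal B(\partial)\psi$ by this factor, we obtain a compactly supported solution $w_\lambda$ with zero integral and
\begin{equation}\label{eq:block}
 \sum_{i\in\Z^3}w_\lambda(y-i)=\varphi_\lambda(y_3)\,\bar z .
\end{equation}
For general $\lambda\in[0,1]$ we have
\[
 \varphi_\lambda=\varphi_{\lambda/2}+\varphi_{\lambda/2}(\cdot-\tfrac\lambda2),\qquad
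 \varphi_{\lambda/2}=\varphi_{\lambda/2+1/4}-\varphi_{1/4}(\cdot-\tfrac\lambda2).
\]
So a signed sum of four translates of the functions just constructed satisfies \eqref{eq:block}.

Finally, let $\chi$ be $(3/M)$-Lipschitz, equal to $1$ on $N_{M/3}(D)$ and to $0$ outside $N_{2M/3}(D)$. In the coordinates $y$, set $w=\sum_{i\in\Z^3}\chi(i)\,w_\lambda(\cdot-i)$. The assertions follow from \eqref{eq:block} and the uniform bounds on $w_\lambda$ and its support.
\end{proof}

We refer to $w$ as \emph{the localization of $W$ to $D$}.

\subsection{Cells and weights}
Let $Q=\{(t,\bx):x_1,\,x_2,\,x_1+t\in(0,1)\}$. A \emph{cell} $Q'$ is an open dyadic cube of side $r(Q')\le1$ in the coordinates $(x_1,x_2,x_1+t)$. Every cell is a translated dilate of $Q$, and its faces have speed at most $1$. For $s\in(0,1)$, the \emph{weight} of a family $\mathcal Q$ of cells is
\[
 \mathcal W_s(\mathcal Q)=\sup_{t\in\R}\ \sum_{Q'\in\mathcal Q,\ Q'_t\ne\emptyset}r(Q')^{2-s}.
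\]
It is non-decreasing in $s$, and it bounds the area covered by $\mathcal Q$ in any time slice.

\begin{dfn}[Patterns]
A \emph{pattern} for a state $z$ consists of a field $Z$ with finitely many values and a family $\mathcal Q$ of disjoint cells in $Q$ such that
\begin{enumerate}
 \item[(i)] $\mathcal A(\partial)Z=0$ in $\R^3$, $Z=z$ outside $Q$, and $\int(Z-z)=0$;
 \item[(ii)] $Z$ is constant on each cell of $\mathcal Q$, and these cells cover almost all of $Q_t$ for every $t$;
 \item[(iii)] $\mathcal W_s(\mathcal Q)<\infty$ for every $s\in(0,1)$.
\end{enumerate}
A cell is \emph{exact} if $Z$ takes an exact value on it.
\end{dfn}

A cell on which $Z=z'$ can be filled with a rescaled pattern for $z'$. If we do this in any subfamily of cells, using one pattern for each value, we again obtain a pattern. Rescaling maps time slices to time slices, so weights are submultiplicative. More precisely, if the subfamily has weight at most $A$, and in each inserted pattern we select cells of weight at most $A'$, then all selected cells together have weight at most $AA'$.

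The \emph{Whitney cells} of a closed set $\Sigma$ are the maximal cells $Q'$ with $\dist(Q',\Sigma)\ge\diam Q'$.

\begin{lem}[Weight estimates]\label{lem:weight}
Let $\Sigma$ be $\omega$-polyhedral with $\omega\le1$, let $d=\dist(\cdot,\Sigma)$, and let $O\subset Q$ be a Borel set. Then, for all $t$ and all $\varepsilon>0$,
\begin{gather}
 \bigl|(N_2(Q)\cap\{d<\varepsilon\})_t\bigr|\le C\varepsilon/\omega,\label{eq:area}\\
 \int_{O_t}d^{-s}\dd\bx\le C\omega^{-s}\min\bigl\{|N_{2\omega}(O)_t|,\ |O_t|^{1-s}\bigr\}.\label{eq:int}
\end{gather}
If $\partial Q\subset\Sigma$ and $O$ is a union of components of $Q\setminus\Sigma$, then the Whitney cells in $O$ cover almost all of each $O_t$, and their weight is at most $C\sup_t\int_{O_t}d^{-s}\dd\bx$.
\end{lem}

\begin{proof}
Divide the time slice into squares of side $\omega$. For $\varepsilon\le\omega$, the set $\{d<\varepsilon\}$ meets each square in at most $C$ strips of width $C\varepsilon$. This gives \eqref{eq:area}, which is trivial for $\varepsilon>\omega$. It also shows that the integral of $d^{-s}$ over a square is at most $C\omega^{2-s}$, and the first bound in \eqref{eq:int} follows. By \eqref{eq:area}, the integral over $O_t$ is at most $|O_t|\varepsilon^{-s}+C\varepsilon^{1-s}/\omega$. The choice $\varepsilon=\omega|O_t|$ gives the second bound.

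The closures of the Whitney cells cover $O$, and their faces meet each slice in a null set. If a Whitney cell $Q'\subset O$ meets the slice, consider the disc of radius $\frac12\diam Q'$ in the slice around a point of $Q'_t$. This disc lies in $O_t$, and $d$ is comparable to $r(Q')$ on it. These discs have bounded overlap, which proves the last claim.
\end{proof}

\begin{lem}[One lamination]\label{lem:lamination}
For each $s\in(0,1)$ there is $B$ with the following property. Let $z$ lie on a wave segment $[z_0,z_1]$ of length and speed at most $L$, and let $\delta,\theta\in(0,\frac12]$. Then $z$ has a pattern of weight $\mathcal W_s\le(\delta\theta)^{-B}$ with all values within $\delta$ of $[z_0,z_1]$, in which the cells with values other than $z_0,z_1$ have weight $\mathcal W_s\le\theta$.
\end{lem}

\begin{proof}
Write $z=\lambda z_1+(1-\lambda)z_0$ and take $M=C/\delta$. Add to $z$ the localization of $\varphi_\lambda(\xi\cdot X/\omega)(z_1-z_0)$ to $D=\{X\in Q:\dist(X,\partial Q)>M\omega\}$. Use the Whitney cells of the union of $\partial Q$ and the singular set. Values other than $z_0,z_1$ occur only in $Q\setminus D$. By Lemma~\ref{lem:weight}, the corresponding cells have weight at most $CM\omega^{1-s}$, and the total weight is at most $C\omega^{-s}$. Choose $\omega^{1-s}=\theta/(CM)$.
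\end{proof}

\subsection{Reaching exact states}
The next lemma is the main step. The essential point is that the constants in \eqref{eq:strict} do not deteriorate as $\theta\to0$.

\begin{lem}[Exact flow up to a thin layer]\label{lem:main}
There is an absolute constant $C_0$, and for each $s\in(0,1)$ there is $B$, with the following property. Let $|\D_a(z)-\D^*|\le r_0$ and $|\bu|\le L-1$, and let $a+|\rho-1|$ be sufficiently small, independently of $s$. Then for every $\theta\in(0,\frac12]$ the state $z$ has a pattern such that
\begin{enumerate}
 \item[(i)] its weight satisfies $\mathcal W_s\le(a\theta)^{-B}$;
 \item[(ii)] the non-exact cells have weight $\mathcal W_s\le\theta$, and their values satisfy \eqref{eq:strict};
 \item[(iii)] all values have density and velocity within $C_0a$ of those of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=a^{-5}$. Fix an integer $n\ge4/(1-s)$, and let $\varepsilon=\theta/(C'M)$ with a large constant $C'$. We use three periods $\omega_i$ and two volume fractions $\kappa_i$, namely
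\begin{equation}\label{eq:scales}
 \omega_1=\varepsilon^n,\quad\kappa_1=\omega_1^n,\quad\omega_2=\kappa_1^n,\quad\kappa_2=\omega_2^n,\quad\omega_3=\kappa_2^n .
\end{equation}

\textbf{Choice of the waves.}
In the rest frame of $z$, consider the normals
\[
 \xi_1=(0,\be_1),\qquad\xi_2=(0,\be_2),\qquad\xi_3=(-a,\be_1).
\]
For $\xi_i=(\tau,\bn)$, let $b_i$ be the wave with components
\[
 \bar\rho=-a^2,\quad\bar\m=a^2\tau\bn,\quad\bar S=-a^2\tau^2\bn\otimes\bn,\quad\bar H=-a^2h'(\rho)+8a^4
\]
and $\bar\F=-\tau(\frac12\tr\bar S+\beta\bar H+\alpha\bar\rho)\bn$. Since $\beta h'+\alpha=P'-p'$, adding $b_i$ changes the scaled coordinates \eqref{eq:scaled} by
\begin{equation}\label{eq:push}
 \bigl(-1,\ O(a^2),\ O(a^2),\ 8,\ O(1)\bigr).
\end{equation}
Let
\[
 z^0=z-\kappa_1(b_1+b_2+b_3)-2\kappa_2b_2 .
\]
As $\kappa_i\le a$, we have $|\D_a(z^0)-\D^*|\le2r_0$. The velocity of $z^0$ is parallel to $\be_1$ and of size $O(a^3)$. Lemma~\ref{lem:exact} therefore gives $z^0=\lambda\zeta_++(1-\lambda)\zeta_-$, where $\zeta_+-\zeta_-$ is a wave with normal $\xi_2$, together with a splitting of each $\zeta_\pm$ into two exact states. Let $\mathcal H$ be the convex hull of these four states. On $\mathcal H$, the scaled coordinates relative to $z$ are bounded by an absolute constant, and $|\pi|\le1$.

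We now transfer these states, waves and normals to the original frame and keep their names. All speeds are then at most $L$. Scaled coordinates continue to refer to the rest frame of $z$.

\textbf{Construction of the pattern.}
We add three groups of localizations to $z$, all with parameter $M$.

\emph{First group.} Localize the three oscillations $\varphi_{\kappa_1}(\xi_i\cdot X/\omega_1)b_i$ to
\[
 D_1=\{X\in Q:\dist(X,\partial Q)>M\omega_1\}.
\]
Define the coarse walls by
\[
 \mathcal L_1=\bigcup_{i=1}^3\{X:\xi_i\cdot X/\omega_1\in[0,\kappa_1]+\Z\}.
\]
The components of $\R^3\setminus\mathcal L_1$ are parallelepipeds of diameter at most $C\omega_1/a\le M\omega_1$. Let $\Omega_1$ be the union of those whose $\omega_1$-neighborhood lies in $D_1$. By \eqref{eq:scales},
\begin{equation}\label{eq:geom1}
 Q\setminus\Omega_1\subset\mathcal L_1\cup N_{4M\omega_1}(\partial Q),\qquad
 N_{2M\omega_2}(\Omega_1)\subset D_1\cap(\Omega_1\cup\mathcal L_1).
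\end{equation}

\emph{Second group.} Write $\phi=\xi_2\cdot X/\omega_2$. Localize to $D_2=N_{\omega_2}(\Omega_1)$ the three oscillations
\[
 \varphi_\lambda(\phi)(\zeta_+-\zeta_-),\qquad\varphi_{\kappa_2}(\phi+\tfrac{\kappa_2}2)\,b_2,\qquad\varphi_{\kappa_2}(\phi-\lambda+\tfrac{\kappa_2}2)\,b_2 .
\]
Define the fine walls by $\mathcal L_2=\{X:\dist(\phi,\{0,\lambda\}+\Z)\le\kappa_2/2\}$, and put $\Omega_2=\Omega_1\setminus\mathcal L_2$. Let $\Omega_2^\pm$ be the part of $\Omega_2$ on which $z^0+\varphi_\lambda(\phi)(\zeta_+-\zeta_-)=\zeta_\pm$. By \eqref{eq:scales}, this identity persists on $N_{M\omega_3}(\Omega_2^\pm)$, and these two neighborhoods are disjoint subsets of $D_2$. By the definition of $z^0$, the field constructed so far equals $\zeta_\pm$ on $\Omega_2^\pm$.

\emph{Third group.} For each sign, localize to $\Omega_2^\pm$ the oscillation with $\omega=\omega_3$ that splits $\zeta_\pm$ into its two exact states.

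Call the resulting field $Z$. It equals $z$ outside $Q$ and is exact on $\Omega_2$. Let $\Sigma_j$ be the union of the singular sets in the $j$-th group, with $\partial Q$ added to $\Sigma_1$. Then $\Sigma_j$ is $\omega_j$-polyhedral. The oscillations jump on the boundaries of the walls, so $\partial\Omega_1\subset\Sigma_1$ and $\partial\Omega_2\subset\Sigma_1\cup\Sigma_2$. The Whitney cells of $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ in $Q$ make $Z$ a pattern.

\textbf{Verification of \eqref{eq:strict} and (iii).}
By Lemma~\ref{lem:local}, almost everywhere
\[
 Z=z'+\sum_{i=1}^3t_ib_i+O(1/M),\qquad z'\in\mathcal H,\quad t_i\ge0,\quad\bar t:=t_1+t_2+t_3\le5 .
\]
In scaled coordinates the error is $O(a^{-4}/M)=o(1)$. Hence the scaled coordinates of $Z$ are bounded by an absolute constant. This gives (iii) and $|\D_a(Z)|\le C_0$.

Outside $\Omega_2$, either $z'=z^0$ or $\bar t\ge1$. Indeed, outside $N_{2M\omega_2}(\Omega_1)$ only the first group is present, and $z'=z^0$. By \eqref{eq:geom1}, every other point outside $\Omega_2$ lies in $\mathcal L_1\cap D_1$ or in $\mathcal L_2\cap\Omega_1$, and there $\bar t\ge1$.

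The functions $\hat\Theta$ and $\hat R$ in \eqref{eq:limit} are concave, the latter in the sense of quadratic forms, and they are $o(1)$ at the four exact states. Thus $\hat\Theta\ge-o(1)$ and $\hat R\ge-o(1)\I$ on $\mathcal H$. At $z^0$ we have $\hat\Theta\ge\frac3{16}-o(1)$ and $\hat R\ge(\frac{15}{16}-o(1))\I$. By \eqref{eq:push}, adding $\sum t_ib_i$ increases $\hat R$ by $\bar t\,\I+o(1)$, and it increases $\hat\Theta$ by
\[
 \bar t\,(8+2\pi-\bar t)\ge\bar t .
\]
In both cases \eqref{eq:strict} follows.

\textbf{Verification of the weight bounds.}
Let $O=Q\setminus\Omega_2$, $d_j=\dist(\cdot,\Sigma_j)$ and $I_j=\sup_t\int_{O_t}d_j^{-s}\dd\bx$. By Lemma~\ref{lem:weight}, the non-exact cells have weight at most $C(I_1+I_2+I_3)$.

The slices of $Q\cap\mathcal L_i$ have area at most $C\kappa_i$, and $O\subset\mathcal L_1\cup\mathcal L_2\cup N_{4M\omega_1}(\partial Q)$. So \eqref{eq:int} gives
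\[
 I_1\le C\bigl(\kappa_1^{1-s}\omega_1^{-s}+M\omega_1^{1-s}\bigr).
\]
To estimate $I_2$, split $O$ into its part in $\mathcal L_2$, its part in $\{d_1<4M\omega_2\}$, and the rest. The rest lies outside $\Omega_1$, and $\Sigma_2\subset N_{2M\omega_2}(\Omega_1)$, so $d_2\ge d_1/2$ there. By \eqref{eq:area} and \eqref{eq:int},
\[
 I_2\le C\bigl(\kappa_2^{1-s}\omega_2^{-s}+M\omega_2^{1-s}/\omega_1+I_1\bigr).
\]
Similarly $\Sigma_3\subset N_{M\omega_3}(\Omega_2)$. Hence $d_3\ge\frac12\min\{d_1,d_2\}$ at the points of $O$ where $\min\{d_1,d_2\}\ge2M\omega_3$, and
\[
 I_3\le C\bigl(M\omega_3^{1-s}/\omega_2+I_1+I_2\bigr).
\]
By \eqref{eq:scales}, the non-exact cells thus have weight at most $CM\varepsilon$, which is at most $\theta$ for $C'$ large. The total weight is at most $C\omega_3^{-s}\le C\varepsilon^{-n^5}$, which gives (i). This proves Lemma~\ref{lem:main}.
\end{proof}

\subsection{The iteration}\label{sec:iteration}
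Let $a_0>0$ be small, and put $a_j=2^{-j}a_0$. From the constants in Proposition~\ref{prop:wedge} we form the state
\begin{equation}\label{eq:zstar}
 z_*=\bigl(1,\ \m_*,\ S_*-\tfrac12\beta a_0^4\,\be_1\otimes\be_1,\ h(1)+\tfrac14a_0^4,\ \F_*\bigr).
\end{equation}
It has $E(z_*)=E_*$ and $\Theta=\frac14a_0^4$, and its defect $R$ is positive definite uniformly for small $a_0$. Two applications of Lemma~\ref{lem:shear} make $z_*$ the root of a tree with $a_0$-standard leaves. The velocities and speeds in this tree are bounded by a number $L_0$ that does not depend on $a_0$.

Let $C_0$ and $C_1$ be the constants of Lemmas~\ref{lem:main} and~\ref{lem:standard}, and put $\Lambda=2(1+C_0+C_1)$. A \emph{tree of level $j$} is a tree of depth at most three, with speeds at most $L_0+3$, whose leaves are $a_j$-standard and satisfy
\begin{equation}\label{eq:drift}
 |\rho-1|\le\Lambda(a_0-a_j),\qquad|\bu|\le L_0+\Lambda(a_0-a_j).
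\end{equation}
For small $a_0$, all such trees lie in one bounded subset of $\R^9$. We fix $L\ge L_0+3$ larger than its diameter. We then fix $a_0\le1/\Lambda$ so small that the smallness assumptions of the preceding lemmas hold for $a\le a_0$ and $|\rho-1|\le\Lambda a_0$. The defects are Lipschitz functions of the state on the set in question. We may therefore also assume that a perturbation of a leaf by at most $a_j^5$ changes $\D_{a_j}$ by at most $r_0$, and changes $\rho$ and $\bu$ by at most $a_j$.

For $k\ge0$, let $\mathcal S_k$ be the set of states that lie within distance $(1-2^{-k})a_j^5$ of a segment of some tree of level $j\le k$. These sets are uniformly bounded, and $z_*\in\mathcal S_0$.

\begin{lem}[One generation]\label{lem:generation}
For each $s\in(0,1)$ there is $B(s)$ with the following property. For all $k\ge0$ and $\theta\in(0,\frac12]$, every $z\in\mathcal S_k$ has a pattern of weight $\mathcal W_s\le(2^k/\theta)^{B(s)}$ whose non-exact cells have weight $\mathcal W_s\le\theta$ and values in $\mathcal S_{k+1}$. All values are bounded, and their densities are bounded away from zero, uniformly in $k$, $\theta$ and $s$.
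\end{lem}

\begin{proof}
Write $z=z'+z''$, where $z'$ lies on a segment of a tree of level $j\le k$ and $|z''|\le(1-2^{-k})a_j^5$. Translating the tree by $z''$ preserves wave segments. Apply Lemma~\ref{lem:lamination} to the translated segment through $z$, with $\delta=2^{-k-1}a_j^5$. The values other than the two endpoints lie within $(1-2^{-k-1})a_j^5$ of the original segment, so they belong to $\mathcal S_{k+1}$. We leave their cells unchanged.

In the cells that carry an endpoint, we repeat this with the next segment of the translated tree. After at most three rounds, the cells still to be treated carry translated leaves. In a last round we fill them with the patterns of Lemma~\ref{lem:main} for $a=a_j$. By Lemma~\ref{lem:standard}, each non-exact value of these patterns is the root of a tree with $a_{j+1}$-standard leaves. The densities and velocities of the new leaves differ from those of the old leaf by at most
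\[
 (1+C_0+C_1)a_j=\Lambda(a_j-a_{j+1}).
\]
So \eqref{eq:drift} holds at level $j+1$, and these values also belong to $\mathcal S_{k+1}$.

It remains to choose the tolerances. Put $Y=2^k/\theta\ge2$, and note that $1/\delta$ and $1/a_j$ are bounded by a fixed power of $Y$. Suppose that the total weight before round $i$ is at most $Y^{B_i}$, where $B_1=0$. In that round, use the tolerance $\frac14\theta Y^{-B_i}$. By submultiplicativity, the non-exact cells left behind in the round have weight at most $\theta/4$. The new total weight is at most $Y^{B_{i+1}}$, with $B_{i+1}$ independent of $z$, $k$ and $\theta$. There are at most four rounds, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
\textbf{Filling one cell.}
Choose a non-decreasing sequence $s_k\to1$ in $(0,1)$ that grows so slowly that
\[
 B(s_k)\le B(s_0)+\sqrt{\log(k+1)} .
\]
Let $Z_0\equiv z_*$, with the single cell $Q$. To obtain $Z_{k+1}$, fill each non-exact cell of $Z_k$ with a pattern from Lemma~\ref{lem:generation}, for the exponent $s_k$ and the tolerance $\theta_k=1/(k+2)$. By induction, $Z_k$ is a pattern for $z_*$ whose non-exact cells have values in $\mathcal S_k$.

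Fix $s\in(0,1)$, and choose $k_0$ with $s_{k_0}\ge s$. The pattern $Z_{k_0}$ has finite weight, and $\mathcal W_s\le\mathcal W_{s_k}$ for $k\ge k_0$. Hence, for $k\ge k_0$, the non-exact cells of $Z_k$ have weight $\mathcal W_s\le C_s/k!$. The exact cells created in the next step have weight at most
\[
 \frac{C_s}{k!}\bigl(2^k(k+2)\bigr)^{B(s_k)}=\exp\Bigl(-k\log k+O\bigl(k\sqrt{\log k}\bigr)\Bigr),
\]
and this is summable in $k$.

Exact cells are never modified. Thus the family $\mathcal Q_\infty$ of all exact cells covers almost all of every slice $Q_t$, and
\[
 \mathcal W_s(\mathcal Q_\infty)<\infty\qquad\text{for all }s\in(0,1).
\]
The fields $Z_k$ converge boundedly and almost everywhere to a field $Z$. It solves $\mathcal A(\partial)Z=0$, equals $z_*$ outside $Q$, satisfies $\int(Z-z_*)=0$, and is exact and constant on each cell of $\mathcal Q_\infty$.

\textbf{Filling the wedge.}
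Take the Whitney cells of $\partial\Gamma$ that lie in $\Gamma$. Those meeting a given bounded set have finite weight for every $s<1$, because at most $C/r$ of them have side $r$ and meet a given slice. For an integer $l\ge0$, divide each of them into $8^l$ equal cells, and insert a rescaled copy of $Z$ into each. Extend by $z_*$ outside $\Gamma$, and call the result $Z^{(l)}$.

The field $Z^{(l)}$ solves $\mathcal A(\partial)Z^{(l)}=0$ in $\R^3$ and is exact almost everywhere in $\Gamma$. Moreover $E(z_*)=E_*$, and the correction of $S_*$ in \eqref{eq:zstar} has no effect on the equations, since $\Div(\bm1_\Gamma\,\be_1\otimes\be_1)=\bm0$. Hence the density and momentum of $Z^{(l)}$ have property (i).

Let $\Sigma$ be the complement in $\overline\Gamma$ of the union of the exact cells. This set is closed and contains $\partial\Gamma$. Fix $t$. Almost every point of the slice within distance $\varepsilon$ of $\Sigma$ lies either in $N_\varepsilon(\partial\Gamma)$, or in an exact cell and within distance $\varepsilon$ of its boundary. A cell of side $r$ contributes an area of at most
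\[
 C\min\{r^2,r\varepsilon\}\le C\varepsilon^sr^{2-s}.
\]
Summing over the cells gives \eqref{eq:Mink}, which proves (ii).

Finally, since $Z-z_*$ has mean zero, $Z^{(l)}$ converges weakly-$*$ to $z_*$ as $l\to\infty$. The state $z_*$ is not exact, so infinitely many of the $Z^{(l)}$ are distinct. An exact state is determined by its density and momentum, so infinitely many of the pairs $(\rho,\m)$ are distinct. This proves Proposition~\ref{prop:wedge}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}[The role of the walls and of the variable $H$]
We close with an informal explanation of two choices made above.

Exact states lie on the boundary of the set $\{\Theta\ge0,\ R\ge0\}$. Cutting off an oscillation between them produces errors that may leave this set, however slowly the cut-off varies. The waves $b_i$ lower the density while keeping the momentum flux almost fixed, which adds a positive multiple of $\I$ to $R$. Because the walls are thin, the mean state hardly changes. Because their amplitude does not depend on their thickness, the layer is strict by a fixed margin. As a result the amplitudes $a_j$ decrease only geometrically. The cost of a generation then grows only exponentially for fixed $s$, and the factor $1/k!$ absorbs it.

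The walls require the density to vary. A compactly supported solution of \eqref{eq:lin} has zero mean, so a local modification preserves the means of $\rho$ and of $E-\frac12\tr S$. For exact states the latter quantity is $(P-p)(\rho)$. If $\beta\ne0$, Jensen's inequality therefore rules out small density oscillations around a state with $\Theta=0$. The defect $\Theta$ records the density variance that is still available, and \eqref{eq:zstar} provides it at the outset by adjusting the tangential stress.
\end{rem}

\end{document}
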